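# Boundaries of positive holomorphic chains: a proof by rounding down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson characterized the boundaries of positive holomorphic chains by a linking inequality. We give a short proof of their theorem in its full generality. The Hahn–Banach theorem provides a positive current with the prescribed boundary, and the required chain is the integer part of that current. An optional appendix removes the deepest input, Siu's analyticity theorem.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$, not necessarily compact, with hermitian form $\omega$. Fix $1\le p\le n$ and put $\beta=\omega^p/p!$.

For $(p,p)$-forms, $\varphi\ge0$ means strongly positive. A current $T$ is *positive* if it has bidimension $(p,p)$ and $T(\varphi)\ge0$ for all test forms $\varphi\ge0$. Its trace measure is $\sigma_T=T\wedge\beta$ and its mass is $\mathbf M(T)=\sigma_T(X)$. We set $dT(\alpha)=T(d\alpha)$. Hausdorff measure is $\mathcal H^m$, and "a.e." refers to $\mathcal H^{2p}$.

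A *chain* will always mean a positive holomorphic $p$-chain: a locally finite sum $\sum m_j[A_j]$ of irreducible $p$-dimensional analytic sets with positive integer coefficients. Chains are closed positive currents. A *chain with boundary $\Gamma$* is a chain on $X\setminus\operatorname{supp}\Gamma$, of locally finite mass in $X$, whose extension by zero $V$ satisfies $dV=\Gamma$.

We use three notions from [HL].

* A *scarred cycle* is a closed current $\Gamma=\sum_k n_k[\Gamma_k]$ of locally finite mass, with positive integers $n_k$. The $\Gamma_k$ are the components, possibly infinite in number, of an oriented, properly embedded $C^1$ submanifold of dimension $2p-1$ in $X\setminus\Sigma$. The set $\Sigma$ is closed and $\mathcal H^{2p-1}(\Sigma)=0$.
* $\Gamma_k$ can be *pushed out* at $x\in\Gamma_k$ if, in some neighbourhood of $x$, there is a chain $Z$ with boundary $-[\Gamma_k]$. (In [HL], $Z$ is a complex manifold with boundary, which is a special case.)
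* A *linking form* is a real, compactly supported $(2p-1)$-form $\alpha$ with $(d\alpha)^{p,p}+\beta\ge0$.

**Theorem A** (Harvey–Lawson [HL, Theorem 2.4]). *Let $\Gamma$ be a scarred cycle, each of whose components can be pushed out at some point. There is a chain with boundary $\Gamma$ and mass at most $\Lambda$ if and only if $\Gamma(\alpha)\ge-\Lambda$ for every linking form $\alpha$.*

### Previous proofs

Harvey and Lawson first obtain a positive $T$ with $dT=\Gamma$ from weak compactness and the bipolar theorem. Using Siu's theorem [Siu], they then extract a chain from $T$ in three stages.

1. A local structure lemma shows that $\Gamma$ is two-sided at a push-out point, and identifies a variety inside $T$ there.
2. They subtract a multiple of this variety to eliminate one component of $\Gamma$, and repeat. Each step can change the multiplicities and orientations of the other components, so integrality and the push-out hypothesis have to be re-established.
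3. A limiting argument handles infinitely many components.

Their second proof [HL, §5] uses the same lemma, induction and limit. I know of no other proof. Related later work of Teh and Yang [TY1, TY2] uses Siu's theorem to characterize closed holomorphic chains with real coefficients.

### What is new

We replace all three stages by a formula. The *integer part* $\lfloor S\rfloor$ of a closed positive current $S$ is the chain whose multiplicities are the Lelong numbers of $S$ rounded down.

**Theorem B.** *Let $\Gamma$ be as in Theorem A, and let $T$ be a positive current with $dT=\Gamma$. Then*
$$V=\big\lfloor\, T|_{X\setminus\operatorname{supp}\Gamma}\,\big\rfloor$$
*is a chain with boundary $\Gamma$, and $V=hT$ for a Borel function $0\le h\le1$.*

The existence of some such chain $V\le T$ is [HL, Theorem 2.7]. The formula is new, and its proof rests on the identity $\lfloor c+m\rfloor=\lfloor c\rfloor+m$ for integers $m$. It needs no description of $T$ near $\Gamma$, no information on the boundaries of individual varieties, no induction and no limit. We keep two ideas from [HL]: duality, and adding the pushed-out piece to $T$ to make it closed.

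Section 3 contains the whole proof of Theorems A and B. It quotes only classical results on which [HL] also relies. Section 4 deduces the real analytic case and the relative Hodge theorem. The appendix, which is not needed for Section 3, constructs $\lfloor S\rfloor$ without Siu's theorem. It shows that Theorem A can be proved with no $L^2$ estimates for $\bar\partial$.

## 2. Classical facts

**(P) Positivity** ([HK]; [D, III.1]). The form $\beta$ is interior to the strongly positive cone. Thus, for any hermitian metric and any real $2p$-covector $\varphi$, we have $\pm\varphi^{p,p}\le C_n|\varphi|\,\beta$, where $C_n$ depends only on $n$.

**(L) Lelong numbers** ([D, III.5–7]). Let $S$ be closed and positive. In a chart with the Euclidean metric, the ratio $\sigma_S(B(x,r))\big/(\pi^pr^{2p}/p!)$ decreases to a limit $\nu_S(x)$ as $r\downarrow0$. This limit is independent of the chart, additive in $S$, and upper semicontinuous in $x$. For a locally finite sum $\sum c_j[A_j]$ it equals $\sum c_j1_{A_j}$ a.e. In particular, the Lelong numbers of a chain are integers a.e., and *two chains with the same Lelong numbers a.e. are equal*.

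**(S) Siu's decomposition** ([Siu]; [D, III.8]). A closed positive current can be written $S=\sum c_j[A_j]+R$. Here the $A_j$ are countably many distinct irreducible $p$-dimensional analytic sets, $c_j>0$, the current $R$ is positive with no mass on the $A_j$, and $\nu_S=\sum c_j1_{A_j}$ a.e.

**(F) Federer's constancy and support theorems** ([F, 4.1.31, 4.1.20]). Let $\Sigma$ be closed with $\mathcal H^m(\Sigma)=0$. Let $M$ be an oriented, properly embedded $C^1$ submanifold of $X\setminus\Sigma$ of dimension $m$, with components $M_k$. Let $Q$ be a closed, locally flat $m$-current supported in $M\cup\Sigma$. Then $Q=\sum r_k[M_k]$ on $X\setminus\Sigma$ with constants $r_k$, and $Q=0$ on $X$ if all $r_k$ vanish.

Locally rectifiable currents, their boundaries, and closed currents of locally finite mass are all locally flat.

## 3. The proof

### The integer part

**Lemma 1.** *For every closed positive current $S$ on a complex manifold there is a unique chain $\lfloor S\rfloor$ with $\nu_{\lfloor S\rfloor}=\lfloor\nu_S\rfloor$ a.e. It has the form $hS$ for a Borel function $0\le h\le1$.*

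*Proof.* In the notation of (S), put $\lfloor S\rfloor=\sum\lfloor c_j\rfloor[A_j]$. Take $h=\lfloor c_j\rfloor/c_j$ at points lying on exactly one $A_j$, and $h=0$ elsewhere. The nonzero terms form a locally finite sum: their total mass is locally finite, and by (L) each has mass at least $\pi^pr^{2p}/p!$ in a coordinate ball of radius $r$ centred on it. The remaining assertions follow from (L). ∎

By uniqueness, the integer part commutes with restriction to open sets, and
$$\lfloor S+W\rfloor=\lfloor S\rfloor+W\qquad\text{for every chain }W,\tag{1}$$
because $\lfloor\nu_S+\nu_W\rfloor=\lfloor\nu_S\rfloor+\nu_W$ a.e.

### Proof of Theorem B

Extend $V$ and the function $h$ of Lemma 1 by zero across $\operatorname{supp}\Gamma$. Then $V=hT$, so $V$ has locally finite mass in $X$ and is locally rectifiable. Hence
$$Q=dV-\Gamma$$
is a closed, locally flat current supported in $\operatorname{supp}\Gamma$. By (F), it suffices to show that $Q$ vanishes near one point of each $\Gamma_k$.

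Choose a push-out point of $\Gamma_k$, and a neighbourhood $U$ of it in which $\Gamma=n_k[\Gamma_k]$ and $dZ=-[\Gamma_k]$. The current $S=T+n_kZ$ is positive and closed on $U$. By (1),
$$\lfloor S\rfloor=V+n_kZ$$
on $U\setminus\Gamma_k$. Neither side has mass on the $\mathcal H^{2p}$-null set $\Gamma_k$, so the equality holds on $U$. The left side is a chain on $U$ and is therefore closed. Thus $dV=-n_k\,dZ=\Gamma$ on $U$. ∎

### Proof of Theorem A

If $dV=\Gamma$ and $\mathbf M(V)\le\Lambda$, then every linking form satisfies $0\le V(d\alpha+\beta)\le\Gamma(\alpha)+\Lambda$.

For the converse, note that $\Lambda\ge0$, since $0$ is a linking form. On real test $2p$-forms define
$$q(\varphi)=\inf\{t>0:\ \varphi^{p,p}\le t\beta\ \text{ on }X\}.$$
This functional is sublinear, and $q(\varphi)\le C_n\sup|\varphi|$ by (P).

Let $\alpha$ be any real test $(2p-1)$-form. For $t>q(d\alpha)$, the form $-\alpha/t$ is a linking form. Hence
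$$\Gamma(\alpha)\le\Lambda\,q(d\alpha).$$
In particular $\Gamma(\alpha)=0$ when $d\alpha=0$, so $d\alpha\mapsto\Gamma(\alpha)$ is a well-defined linear functional. By Hahn–Banach it extends to a linear functional $T\le\Lambda q$ on all real test $2p$-forms. Then $T$ is a current and $dT=\Gamma$.

If $\varphi^{p,p}\ge0$, then $q(-\varphi)=0$, so $T(\varphi)\ge0$. Thus $T$ has bidimension $(p,p)$ and is positive. Also $T(f\beta)\le\Lambda$ for test functions $0\le f\le1$, so $\mathbf M(T)\le\Lambda$. Theorem B now gives a chain with boundary $\Gamma$ and mass at most $\Lambda$. ∎

## 4. Other forms of the theorem

We briefly recover Theorems 1.1, 1.9 and 3.4 of [HL].

**Real analytic points.** *In Theorems A and B, a point near which $\Gamma_k$ is real analytic may replace the push-out point.*

The construction of $T$ did not use the push-out hypothesis, so we may assume $\Gamma=dT$ with $T$ positive. Then $\Gamma$ annihilates forms of type $(r,s)$ with $r>p$. Hence the complex span of each tangent space of $\Gamma_k$ has dimension exactly $p$.

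Extend a real analytic parametrization of $\Gamma_k$ holomorphically. The extension has rank $p$ at real points, and so constant rank $p$ nearby by the identity theorem. Its image is locally a complex $p$-manifold containing $\Gamma_k$ as a real hypersurface. One of the two sides serves as $Z$.

**Finite sums.** *If there are finitely many $\Gamma_k$, finitely many terms of $V$ already have boundary $\Gamma$.*

In the proof of Theorem B, $\Gamma_k\cap U$ lies in the analytic set $A=\operatorname{supp}\lfloor S\rfloor$. Since $\mathcal H^{2p-1}(\operatorname{Sing}A)=0$, it contains a regular point $y_k$ of $A$. Near $y_k$ it divides $A$ into two sides, so a small neighbourhood of $y_k$ meets at most two terms of $V$. Keep only these terms, for each $k$. Their sum agrees with $V$ near every $y_k$, so it has boundary $\Gamma$ by (F).

**The relative Hodge theorem.** *Let $X$ be compact Kähler and let $M\subset X$ be a compact oriented $(2p-1)$-dimensional submanifold. Suppose each component $M_k$, near some point, is real analytic or lies in a complex $p$-manifold. Let $\tau\in H_{2p}(X,M;\mathbb Z)/\mathrm{torsion}$ be represented by a current $T_0$ with $dT_0=\sum n_k[M_k]$. Suppose $T_0(\varphi)\ge0$ whenever $d\varphi=0$ and $\varphi^{p,p}\ge0$. Then $\tau=[V+S]$, where $V$ is a chain with boundary $dT_0$ and $S$ is closed and positive.*

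*Proof.* Put $\Lambda=T_0(\beta)\ge0$. For closed $\varphi$ and $t>q(\varphi)$, apply the hypothesis to $t\beta-\varphi$. This gives $T_0\le\Lambda q$ on closed forms. Extend this restriction of $T_0$ by Hahn–Banach to a functional $T\le\Lambda q$, which is a positive current as before.

The difference $T-T_0$ annihilates closed forms, so it is exact by de Rham's theorem. Thus $T$ represents $\tau$ and $dT=dT_0$. Discard the $M_k$ with $n_k=0$ and orient the others so that $n_k>0$. Apply Theorem B and put $S=(1-h)T$. ∎

If the hypothesis holds for all weakly positive $\varphi^{p,p}$, define $q$ using that cone. Then $T$, and hence $S$, is strongly positive.

## Appendix. Lemma 1 without Siu's theorem

Lemma 1 concerns only the top-dimensional part of Siu's theorem, and it has a direct proof. By uniqueness the lemma is local, so we work in an open subset of $\mathbb C^n$ with the Euclidean metric. We use (P), (L), (F) and three facts about Hausdorff measure.

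* **(H1)** If $R$ is closed and positive and $\nu_R\ge c>0$ on a Borel set $E$, then $c\,\mathcal H^{2p}(E)\le\sigma_R(E)$ [F, 2.10.19(3)].
* **(H2)** If $\mathcal H^{2p}(E)<\infty$, then almost every fibre of a linear projection $E\to\mathbb C^p$ is finite [F, 2.10.25].
* **(H3)** If $\mathcal H^{2p+1}(E)=0$, then $\mathcal H^1(E\cap L)=0$ for almost every complex $(n-p)$-plane $L$ through $0$ ([Sh]; [K, Theorem 2.4.4]).

The next proof combines Skoda's potential [Sk], Kiselman's use of the logarithmic radius as an extra variable [Ki], and a cut-off estimate in the style of El Mir [E]. I have not seen this argument elsewhere.

**Lemma 2.** *If $S$ is closed and positive, then $1_{\{\nu_S\ge1\}}S$ is closed.*

*Proof.* **The potential.** Fix a relatively compact ball $B$ and a test function $\chi\ge0$ equal to $1$ near $\bar B$. For $x\in B$ and $s\in\mathbb C$ with $0<|s|<1$, put
$$\rho=|x-y|^2+|s|^2,\qquad G(x,s)=-\int\chi(y)\,\rho^{-p}\,d\sigma_S(y).$$
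Up to a positive constant, $G$ is the integral over $y$ of $\chi S\wedge K$, where $K=-\rho^{-p}(i\partial\bar\partial\rho)^p$ is a form in all the variables $(x,s,y)$. Direct differentiation gives
$$i\partial\bar\partial K=p\,(i\partial\bar\partial\log\rho)^{p+1}\ge0 .$$
Since $S$ is closed, $i\partial\bar\partial G$ is a positive form plus terms containing derivatives of $\chi$. Those terms are bounded, because $\rho$ is bounded below for $y\in\operatorname{supp}d\chi$. So $G+C_0(|x|^2+|s|^2)$ is strictly plurisubharmonic for large $C_0$.

For $t<0$ set
$$u(x,t)=G(x,e^t)+C_0(|x|^2+e^{2t}),\qquad f=\partial u/\partial t,\qquad \dot f=\partial f/\partial t .$$
The function $u(x,\operatorname{Re}\zeta)$ is smooth and strictly plurisubharmonic in $(x,\zeta)$. The Cauchy–Schwarz inequality for its Levi form gives
$$\dot f>0,\qquad i\partial f\wedge\bar\partial f\le\dot f\; i\partial\bar\partial u.\tag{2}$$
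Here and in the rest of this proof, $d,\partial,\bar\partial$ act on $x$ only.

Let $m_x(r)=\int_{B(x,r)}\chi\,d\sigma_S$. Differentiating $G$ and applying Fubini's theorem,
$$f(x,t)=2p\int_0^\infty\frac{m_x(ae^t)}{(ae^t)^{2p}}\cdot\frac{(2p+2)\,a^{2p+1}}{(1+a^2)^{p+2}}\,da+2C_0e^{2t}.$$
The second factor in the integrand has integral $1$. By (L) and (2), $f$ decreases to $\kappa\nu_S$ as $t\to-\infty$, where $\kappa=2p\,\pi^p/p!$. In particular, on compact subsets of $B$ and for $t\le-1$,
$$0\le f\le C,\qquad |u|\le C|t|.\tag{3}$$

**The cut-off.** Let $\psi$ be a real test $(2p-1)$-form on $B$, and let $\eta\ge|\psi|$ be a test function on $B$. Let $g:\mathbb R\to\mathbb R$ be smooth, with $g$ and $g'$ bounded. Constants below may depend on these choices, but not on $t$, $\lambda$ or $\varepsilon$.

For a positive function $\lambda$, consider the metric $\omega'=\omega+\lambda^2\,i\partial f\wedge\bar\partial f$. In this metric the norm of $\lambda\,df$ is bounded by an absolute constant, and the norm of $\psi$ is at most $\eta$. Moreover
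$$\omega'^p=\omega^p+p\lambda^2\,i\partial f\wedge\bar\partial f\wedge\omega^{p-1}.$$
Apply (P) for $\omega'$ to $\lambda g'(f)\,df\wedge\psi$, divide by $\lambda$, and use (2):
$$\pm\big(g'(f)\,df\wedge\psi\big)^{p,p}\le C\eta\,\big(\lambda^{-1}\omega^p+\lambda\dot f\;i\partial\bar\partial u\wedge\omega^{p-1}\big).\tag{4}$$
Take $\lambda=\varepsilon/(|t|\dot f)$ with $\varepsilon>0$, and apply $S$ to (4). Since $S$ is closed, it annihilates $d(g(f)\psi)$, and (3) gives
$$S(\eta\,i\partial\bar\partial u\wedge\omega^{p-1})=S(u\,i\partial\bar\partial\eta\wedge\omega^{p-1})\le C|t|.$$
We obtain
$$|S(g(f)\,d\psi)|\le C\big(\varepsilon^{-1}|t|H(t)+\varepsilon\big),\qquad H(t)=\int\eta\dot f\,d\sigma_S .$$

By (3), $\int_{-\infty}^{-1}H(t)\,dt<\infty$. Hence $|t|H(t)\to0$ along some sequence $t\to-\infty$. Pass to the limit along this sequence by dominated convergence, and then let $\varepsilon\to0$. This shows that $g(\kappa\nu_S)S$ is closed on $B$. Finally, let $g$ tend pointwise and boundedly to $1_{[\kappa,\infty)}$. ∎

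The next lemma is known (compare [TY2]). We prove it by the classical power-sum method, as in [K, HS].

**Lemma 3.** *A closed positive current $S$ whose support $E$ has locally finite $\mathcal H^{2p}$-measure is locally a finite sum $\sum c_j[A_j]$ with $c_j>0$.*

*Proof.* It suffices to show that near any point, say $0$, the set $E$ lies in an analytic set of dimension at most $p$. We can then apply (F), taking for $M$ the $p$-dimensional regular part of that set.

By (H3), choose unitary coordinates in which every coordinate $(n-p)$-plane meets $E$ in an $\mathcal H^1$-null set. The measure $\sigma_S$ is the sum of the positive measures $\mu=S\wedge d\mathrm{vol}(z)$ over the splittings of the coordinates as $(z,w)\in\mathbb C^p\times\mathbb C^{n-p}$. So it suffices to treat one such $\mu$. We may assume $p<n$.

Some small sphere $\{0\}\times\partial B'$ centred at $0$ misses $E$. Hence, for a small ball $\Delta\subset\mathbb C^p$, the projection $\operatorname{pr}:E\cap(\Delta\times B')\to\Delta$ is proper. Restrict to $\Delta\times B'$ and fix a coordinate $w_l$.

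The distributions $h_k=\operatorname{pr}_*(w_l^kS)$, $k\ge0$, are $\bar\partial$-closed, so they are holomorphic functions on $\Delta$. In particular $\operatorname{pr}_*\mu=h_0\,d\mathrm{vol}$. Disintegrate $\mu=\int\mu_z\,d\mathrm{vol}(z)$ along the fibres. For almost every $z$, the measure $\mu_z$ has finite support by (H2), and
$$h_k(z)=\int w_l^k\,d\mu_z\qquad(k\ge0).$$

For some $N$, the support of $\mu_z$ has at most $N$ points for all $z$ in a set of positive measure. There the matrix $(h_{j+k}(z))_{0\le j\le N,\ k\ge0}$ has rank at most $N$. Its minors of size $N+1$ are holomorphic, so they vanish identically. Linear algebra over the fraction field of $\mathcal O(\Delta)$ gives $a_0,\dots,a_N\in\mathcal O(\Delta)$, not all zero, with $\sum_ja_jh_{j+k}=0$ for all $k$.

Put $P_l=\sum_ja_j(z)w_l^j$. For almost every $z$, we have $\int P_l\,b(w_l)\,d\mu_z=0$ for all polynomials $b$. Choose $b(w_l)$ to interpolate $\overline{P_l}$ on the finite support of $\mu_z$. It follows that $P_l=0$ $\mu$-almost everywhere.

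Thus $\mu$ is carried by $Y=\{P_1=\dots=P_{n-p}=0\}$. The fibres of $Y$ are finite outside a proper analytic subset $D\subset\Delta$, and $\mu(\operatorname{pr}^{-1}D)=0$. So $\mu$ is carried by the irreducible components of $Y$ not contained in $\operatorname{pr}^{-1}D$. These have dimension at most $p$. ∎

*Second proof of Lemma 1.* The set $E=\{\nu_S\ge1\}$ is closed by (L), and has locally finite $\mathcal H^{2p}$-measure by (H1). By Lemmas 2 and 3, locally $1_ES=\sum c_j[A_j]$ with distinct irreducible $A_j\subset E$.

The current $R=S-1_ES$ is closed and positive and has no mass on $E$. By (H1), $\nu_R=0$ a.e. on $E$. Hence $\nu_S=\sum c_j1_{A_j}$ a.e. on $E$, while $\lfloor\nu_S\rfloor=0$ off $E$. The chain $\sum\lfloor c_j\rfloor[A_j]$ therefore has the required properties, with $h$ as before. ∎
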